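\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hB}{\widehat B}
\newcommand{\hT}{\widehat T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inte}{int}

\title[Time-optimal travel without controllability or convexity]{Time-optimal travel driven by two vector fields, without controllability or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caponio, Corona and Taha studied minimum-time travel on a Riemannian manifold under the velocity law $u\mapsto(\eta+\langle Z,u\rangle)u+W$. They proved that convexification does not change the travel time if the terminal point is locally controllable, and that optimal trajectories exist if the admissible velocity sets are convex. We remove the controllability hypothesis. We then show that existence without convexity is governed by the exterior derivative of an explicit one-form. In dimension at least three, for generic $Z$, all reachable pairs of points are joined by optimal trajectories. In dimension two this fails for an open set of $Z$. For analytic data with $Z^\flat\wedge dZ^\flat=0$, in particular on every surface, we give a necessary and sufficient condition for existence. In Matsumoto's slope model, optimal paths exist on every smooth terrain, however steep.
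\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a connected smooth Riemannian manifold of dimension $n\ge2$, with scalar product $\ip\cdot\cdot$ and norm $|\cdot|$. Caponio, Corona and Taha \cite{CCT} introduced the velocity law
\begin{equation}\label{law}
Y_x(u)=\bigl(\eta(x)+\ip{Z_x}{u}\bigr)u+W_x,\qquad u\in T_xM,\quad |u|=1,
\end{equation}
where $\eta\ge0$ is a function and $Z,W$ are vector fields (denoted $\widehat Z,\widehat W$ in \cite{CCT}). It includes Zermelo navigation, Matsumoto's slope metric, and models of wildfires and microswimmers. We always assume that $\eta,Z,W$ are locally Lipschitz. Put
\[
S_x=\{Y_x(u):|u|=1\},\qquad B_x=[0,1]\cdot S_x,\qquad \hB_x=\co B_x .
\]
Given sets $\Phi_x\subset T_xM$, a \emph{$\Phi$-trajectory} of duration $L$ is an absolutely continuous curve $\gamma:[0,L]\to M$ with $\dot\gamma(t)\in\Phi_{\gamma(t)}$ a.e. For $p\ne q$, let $T_S(p,q)$, $T(p,q)$ and $\hT(p,q)$ be the infima, possibly $+\infty$, of the durations of $S$-, $B$- and $\hB$-trajectories from $p$ to $q$. A $\hB$-trajectory attaining $\hT(p,q)$ is a \emph{relaxed minimizer}. We consider the following existence property and growth condition.
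\begin{itemize}
\item[(E)] Whenever $p\neq q$ and $T(p,q)<\infty$, there is an $S$-trajectory from $p$ to $q$ of duration $T(p,q)$.
\item[(G)] $(M,h)$ is complete, and $\eta+|Z|+|W|\le C(1+d_h(o,\cdot))$ for some $C>0$ and $o\in M$.
\end{itemize}

\subsection*{Known results}
The main results of \cite{CCT} on the minimum-time problem are these.
\begin{enumerate}
\item $T_S=T$ \cite[Theorem 5.1]{CCT}.
\item $T(p,q)=\hT(p,q)$ provided that $0\in\inte\hB_q$ \cite[Theorem 5.3]{CCT}.
\item (E) holds if $h$ is complete, the data are bounded, and every $B_x$ is convex. Convexity holds if $2|Z|\le\eta$ on $\{\eta>0\}$ \cite[Proposition 5.5, Corollary 5.6]{CCT}.
\end{enumerate}
General criteria excluding a relaxation gap assume normality of extremals \cite{PV,FM}, which can fail when the drift is strong. The hypothesis of the existence theorem of Cellina, Ferriero and Marchini \cite{CFM} reduces here to the convexity of $B_x$, as shown in \cite{CCT}. For nonconvex speed profiles, Markvorsen, Pend\'as-Recondo and Rygaard \cite{MPR} describe optimal zigzag paths when the data do not depend on position, and compute them numerically when they do. See also \cite{DFP} for the planar problem. The generic existence theorems of Zaslavski \cite{Zas} perturb the integrand of the cost, whereas below the cost is always time and only $Z$ is perturbed.

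\subsection*{New results}
First, the hypothesis in (2) is not needed.

\begin{maintheorem}\label{A}
For the law \eqref{law}, $T_S(p,q)=T(p,q)=\hT(p,q)$ for all $p\ne q$. If $n=2$, the same holds for every locally Lipschitz velocity law $(x,u)\mapsto Y_x(u)\in T_xM$.
\end{maintheorem}

For general laws in dimension three this is false (Remark \ref{gap}). To state the existence results, define
\[
\kappa=\frac{\eta^2}4-\ip ZW,\qquad N=\{x\in M:\ 0<\eta<2|Z|,\ \kappa>0\},\qquad \omega=-\frac{Z^\flat}{\kappa},
\]
where $Z^\flat=\ip Z\cdot$. The set $N$ is open and $\omega$ is a nowhere vanishing one-form on it. For $x\in N$, the set
\[
D_x=\{v\in T_xM:\ \omega(v)=1,\ |v-W|\le\eta/2\}
\]
is a closed $(n-1)$-dimensional ball. We write $D_x^\circ$ for its relative interior and $R_x$ for its relative boundary.

Call $X\subset N$ \emph{thin} if, for every Lipschitz curve $c$, the set of times $t$ with $c(t)\in X$ and $\dot c(t)\in D^\circ_{c(t)}$ is null. Since $0\notin D_x$, sets of zero one-dimensional Hausdorff measure are thin, by the area formula. So is a $C^1$ submanifold whose tangent spaces miss $D^\circ$, and so is a countable union of thin sets.

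\begin{maintheorem}\label{B}
\textup{(a)} $B_x$ is nonconvex if and only if $x\in N$.

\textup{(b)} Assume \textup{(G)}, let the data be $C^1$ on $N$, and put $\Sigma=\{x\in N:d\omega_x=0\}$. If $\Sigma\setminus\inte\Sigma$ is thin, then \textup{(E)} holds. In particular, \textup{(E)} holds if $\omega$ is closed on $N$, and also if $d\omega$ has only countably many zeros in $N$.
\end{maintheorem}

For the law \eqref{law}, result (3) is thus the case $N=\emptyset$.

\begin{corollary}\label{slope}
Let $M$ be the graph of any smooth $f:\R^n\to\R$, with the induced metric, and let $\eta,c>0$ be constants. For Matsumoto's slope law $Y(u)=(\eta-c\,df(u))u$, any two distinct points are joined by a time-optimal $S$-trajectory.
\end{corollary}

Result (3) gives this only when $c|\nabla f|\le\eta/2$. For $c=\eta$, that means slopes of at most $30^\circ$.

In the next theorem, smooth vector fields carry the Whitney $C^\infty$ topology.

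\begin{maintheorem}\label{C}
Fix smooth $h$, $\eta$ and $W$.

\textup{(a)} Let $n\ge3$. There is a residual set of smooth fields $Z$ for which every relaxed minimizer is an $S$-trajectory, so that \textup{(G)} implies \textup{(E)}. If $\eta>0$ everywhere, this set can be taken open and dense.

\textup{(b)} Let $n\geq2$. Every smooth $Z_0$ with $N\neq\emptyset$ has arbitrarily $C^0$-small, smooth, compactly supported perturbations for which \textup{(E)} fails.

\textup{(c)} Let $n=2$ and $\eta\not\equiv0$. Then \textup{(E)} fails for all $Z$ in a neighbourhood of some compactly supported field.
\end{maintheorem}

Finally, we identify the obstruction. A \emph{turnpike} is an embedded open $C^1$ arc $\Gamma\subset N$ with the following two properties.
\begin{itemize}
\item $T_x\Gamma$ meets $D_x^\circ$ for every $x\in\Gamma$.
\item On some open set $U$ with $\Gamma\subset U\subset N$ one has $\omega=g\,df$, where $f$ is $C^1$, $g$ is continuous, $g=1$ on $\Gamma$, and $g>1$ on $U\setminus\Gamma$.
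\end{itemize}

\begin{maintheorem}\label{D}
Let $M,h,\eta,Z,W$ be real analytic. Assume \textup{(G)}, and assume that $Z^\flat\wedge dZ^\flat=0$ on $N$. Then \textup{(E)} holds if and only if there is no turnpike.
\end{maintheorem}

The condition $Z^\flat\wedge dZ^\flat=0$ holds on every surface, and whenever $Z$ is a function times a gradient. It therefore holds in the autonomous slope, slippery-slope, wildfire and microswimmer models of the form \eqref{law} in \cite[Section 4]{CCT}. For example, the microswimmer in $\R^3$ has constant $\eta$ and $Z=-ae_3$ with $a>0$, so that $\omega=a\,dx^3/(\eta^2/4+aW_3)$. Its turnpikes are, locally, the arcs in $N$ tangent to $D^\circ$ on which the vertical flow $W_3$ is strictly larger than at nearby points of the same height.

Outside the setting of Theorem \ref{D}, the absence of turnpikes is still necessary for (E) (Proposition \ref{turnpike}), but we do not claim that it is sufficient.

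\subsection*{Origin of the methods}
The idea of using necessary conditions to show that a relaxed minimizer is an ordinary curve goes back to McShane \cite{McS}. Proposition \ref{second} combines conditions of the type of Carath\'eodory's condition for broken extremals and Goh's condition \cite{Goh}; we prove it directly, at a single time. The form $\omega$ plays the role of the clock form of planar time-optimal control, where the term turnpike is also used \cite{Sus,BP}. Local modification of relaxed minimizers is a standard device in nonconvex variational problems; see for instance \cite{FMO}.

\section{Preliminaries and the velocity sets}

The maps $x\mapsto B_x$ and $x\mapsto\hB_x$ have nonempty compact values and are locally Lipschitz for the Hausdorff distance in local trivializations \cite[Lemma 5.4]{CCT}. Let $F(v)=\inf\{\lambda>0:v\in\lambda\hB_x\}$ be the gauge of $\hB_x$. It is lower semicontinuous on $TM$. We use three standard facts.

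\smallskip
\noindent\textbf{(F1)} \emph{If $\Phi$ is locally Lipschitz with nonempty compact values, then every $\co\Phi$-trajectory is a uniform limit of $\Phi$-trajectories with the same duration and initial point.} This is the Filippov--Wa\.zewski theorem \cite[Chapter 2, \S4]{AC}. The passage to manifolds by subdivision is written out in the proof of \cite[Theorem 5.3]{CCT}. By reversing time, one may prescribe the terminal point instead.

\smallskip
\noindent\textbf{(F2)} \emph{Under \textup{(G)}, a relaxed minimizer exists whenever $\hT(p,q)<\infty$.} Indeed, Gronwall's inequality keeps a minimizing sequence in a compact ball, and the compactness theorem for convex-valued inclusions applies \cite[Chapter 2, \S2]{AC}.

\smallskip
\noindent\textbf{(F3)} \emph{A relaxed minimizer $\gamma$ satisfies $F(\dot\gamma)=1$ a.e.} This is the reparametrization argument of \cite[Theorem 5.1]{CCT}. Let $c$ be the arclength parametrization of $\gamma$. Then $F(\dot c)$ is integrable and bounded away from zero, so $r\mapsto\int_0^rF(\dot c)$ is absolutely continuous with a Lipschitz inverse. Composing $c$ with this inverse gives a $\hB$-trajectory with the same endpoints and duration $\int F(\dot\gamma)\,dt$. Since $F(\dot\gamma)\le1$ a.e., minimality forces equality.

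\begin{lemma}\label{fibre}
\textup{(a)} If $x\in N$, then $\omega\le1$ on $\hB_x$, $D_x\subset\hB_x$, and $B_x\cap\{\omega=1\}=R_x\subset S_x$.

\textup{(b)} Let $x\in M$, $v\in T_xM$ and $F(v)=1$. Then either $v\in S_x$, or $x\in N$ and $v\in D_x^\circ$.
\end{lemma}

\begin{proof}
We omit $x$. For every unit vector $u$,
\begin{equation}\label{square}
\kappa+\ip Z{Y(u)}=\Bigl(\frac\eta2+\ip Zu\Bigr)^2 .
\end{equation}
Suppose that $0<\eta<2|Z|$, with $\kappa$ of any sign, and put
\[
D=\{v:\ip Zv=-\kappa,\ |v-W|\le\eta/2\}.
\]
This agrees with the earlier definition when $\kappa>0$. It is an $(n-1)$-dimensional ball, because the hyperplane is at distance $\eta^2/(4|Z|)<\eta/2$ from $W$. The right side of \eqref{square} vanishes exactly when $\ip Zu=-\eta/2$, and then $Y(u)=W+\frac\eta2u$. These points form the relative boundary of $D$. Dividing \eqref{square} by $\kappa>0$ now gives (a).

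For (b), let $K=\co S$. Since $\hB=[0,1]\cdot K$ and $F(v)=1$, we have
\begin{equation}\label{far}
v\in K,\qquad \lambda v\notin K\ \text{ for all }\lambda>1 .
\end{equation}
In particular $v\in\partial K$. If $Z=0$, then $S$ is a round sphere or a point. If $\eta=0$ and $Z\neq0$, then $S$ is the sphere with centre $W+Z/2$ and radius $|Z|/2$. In both cases $\partial K=S$ and we are done.

Assume therefore that $\eta>0$ and $Z\ne0$, and put $e=Z/|Z|$. Choose a unit vector $\nu$ such that $v$ maximizes $\ip\nu\cdot$ on $K$. Then $v$ is a convex combination of points $Y(u)$, where $u$ maximizes on the unit sphere the function
\[
\varphi(u)=\eta\ip\nu u+\ip Zu\ip\nu u=\eta\ip\nu u+\ip{Au}u .
\]
Here $A$ is the symmetric operator with $\ip{Au}u=\frac{|Z|}4\bigl(\ip{\nu+e}u^2-\ip{\nu-e}u^2\bigr)$. If the maximizer is unique, then $v\in S$.

Suppose $\nu\ne-e$. As $\nu+e\perp\nu-e$, the vector $\nu+e$ is an eigenvector for the largest eigenvalue $\lambda_1$ of $A$. For $\lambda>\lambda_1$, the function $\varphi(u)-\lambda|u|^2$ is strictly concave on $T_xM$, with its maximum at $u_\lambda=\frac\eta2(\lambda-A)^{-1}\nu$. Since $\ip\nu{\nu+e}>0$, we have $|u_\lambda|\to\infty$ as $\lambda\downarrow\lambda_1$. Also $u_\lambda\to0$ as $\lambda\to\infty$. Hence some $u_\lambda$ is a unit vector, and it is the unique maximizer of $\varphi$ on the sphere.

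Suppose $\nu=-e$. The maximizers of $\varphi$ are then the minimizers of \eqref{square}. If $2|Z|\le\eta$, the only one is $-e$. If $2|Z|>\eta$, then $v\in D$, so either $v\in S$ or $v$ is in the relative interior of $D$. Consider the latter case. The convex set $K$ contains $D$ and the point $Y(e)$, and $\ip Z{Y(e)}>-\kappa$. Hence $K$ contains every $y$ near $v$ with $\ip Zy\ge-\kappa$. If $\kappa\le0$, this includes $\lambda v$ for $\lambda$ slightly larger than $1$, contradicting \eqref{far}. Thus $\kappa>0$ and $x\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)}]
If $x\notin N$, Lemma \ref{fibre}(b) gives $\hB_x=B_x$. If $x\in N$, then $B_x\cap\{\omega=1\}=R_x$ is not convex.
\end{proof}

We shall repeatedly use that the cone over $D^\circ$,
\[
\cC=\bigl\{v\in TN:\ |v-\omega(v)W|<\tfrac\eta2\,\omega(v)\bigr\}=\{\lambda v:\ \lambda>0,\ v\in D_x^\circ,\ x\in N\},
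\]
is \emph{open in $TM$}.

\section{There is no relaxation gap}

The next lemma is probably folklore. We include a short proof.

\begin{lemma}\label{exact}
Let $\Phi$ be locally Lipschitz with nonempty compact values, and let $\gamma:[0,L]\to M$ be a $\co\Phi$-trajectory. Suppose that $\gamma$ is differentiable at some $t_0\in(0,L)$ with $\dot\gamma(t_0)\in\inte\co\Phi_{\gamma(t_0)}$. Then there is a $\Phi$-trajectory of duration $L$ from $\gamma(0)$ to $\gamma(L)$.
\end{lemma}

\begin{proof}
Work in a chart at $\gamma(t_0)$ and put $v=\dot\gamma(t_0)$. The support function of $\Phi_x$ is continuous in $x$. Hence there are $\rho>0$ and an open coordinate ball $V\ni\gamma(t_0)$ such that $\Phi$ is bounded on $V$ and $\co\Phi_x$ contains the ball of radius $\rho$ about $v$ for all $x\in V$.

Call $(a,b,\tau)\in V\times V\times(0,\infty)$ \emph{good} if $|b-a-\tau v|<\rho\tau$. This is an open condition. We claim that, for a good triple, some $\Phi$-trajectory of duration $\tau$ joins $a$ to $b$.

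The segment from $a$ to $b$, traversed at constant speed in time $\tau$, is a $\co\Phi$-trajectory, and $(\frac{a+b}2,b,\frac\tau2)$ is good. Apply (F1) to the first half of the segment. We obtain a $\Phi$-trajectory in $V$, of duration $\tau/2$, from $a$ to a point $a_1$ such that $(a_1,b,\tau/2)$ is good. Iterating, we reach at time $(1-2^{-k})\tau$ a point $a_k$ such that $(a_k,b,2^{-k}\tau)$ is good. Thus $a_k\to b$. The concatenated curve is Lipschitz, so it extends to $[0,\tau]$ with endpoint $b$. This proves the claim.

For small $\delta>0$, the triple $(\gamma(t_0),\gamma(t_0+\delta),\delta)$ is good. By (F1), there are a $\Phi$-trajectory on $[0,t_0]$ from $\gamma(0)$ to some $a$, and a $\Phi$-trajectory on $[t_0+\delta,L]$ from some $b$ to $\gamma(L)$, such that $(a,b,\delta)$ is good. Join them using the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that, in both cases of the theorem,
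\begin{equation}\label{inner}
v\in\hB_x\setminus B_x,\quad0<\lambda<1\qquad\Longrightarrow\qquad\lambda v\in\inte\hB_x .
\end{equation}
Consider the law \eqref{law}. We have $0<F(v)\le1$ and $v/F(v)\notin S_x$. By Lemma \ref{fibre}, $x\in N$ and $v/F(v)\in D_x^\circ$. Hence $\lambda v$ belongs to $\cC\cap T_xM\cap\{\omega<1\}$, which is open in $T_xM$ and contained in $\hB_x$.

Now let $n=2$ and let the law be arbitrary. If $\lambda v\notin\inte\hB_x$, some linear functional $\ell\neq0$ attains its maximum on $\hB_x$ at $\lambda v$. Comparing with $0$ and with $v$ gives $\ell(v)=0=\max_{\hB_x}\ell$. Therefore $v\in\co(B_x\cap\ker\ell)$. But $B_x\cap\ker\ell$ is a subset of a line and is star-shaped about $0$, so it is convex. Thus $v\in B_x$, a contradiction. This proves \eqref{inner}.

Let $\gamma$ be a $\hB$-trajectory of duration $L$ from $p$ to $q$. If it is a $B$-trajectory, then $T(p,q)\le L$. Otherwise $\dot\gamma(t_0)\in\hB_{\gamma(t_0)}\setminus B_{\gamma(t_0)}$ for some $t_0\in(0,L)$. For $0<\lambda<1$, the curve $t\mapsto\gamma(\lambda t)$ then satisfies the hypothesis of Lemma \ref{exact} with $\Phi=B$, by \eqref{inner}. So $T(p,q)\le L/\lambda$, and we let $\lambda\to1$. Hence $T\le\hT$. The opposite inequality is trivial, and $T_S=T$ is \cite[Theorem 5.1]{CCT}.
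\end{proof}

\begin{remark}\label{gap}
The following variant of a classical example shows that Theorem \ref{A} fails for general laws when $n=3$. On $\R^3$, let $Y_x(u)=(1,u_1,x_2^2+1-u_1^2)$. The curve $t\mapsto te_1$ is a $\hB$-trajectory, so $\hT(0,e_1)\le1$. Along a $B$-trajectory from $0$ to $e_1$, the coordinate $x_3$ is nondecreasing, hence constant. At almost every time with $\dot x_1>0$, we would then have $x_2=0$ and $|\dot x_2|=\dot x_1$. Since $\dot x_2=0$ a.e.\ on $\{x_2=0\}$, this is impossible. Thus $T(0,e_1)=\infty$.
\end{remark}

\section{Existence without convexity}

In this section the data are $C^1$ on $N$, and $\gamma:[0,L]\to M$ is a relaxed minimizer. Put
\[
I(\gamma)=\{t\in(0,L):\ \gamma(t)\in N,\ \dot\gamma(t)\text{ exists and lies in }D^\circ_{\gamma(t)}\}.
\]
By (F3) and Lemma \ref{fibre}(b),
\begin{equation}\label{offI}
\dot\gamma(t)\in S_{\gamma(t)}\quad\text{for a.e. }t\notin I(\gamma).
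\end{equation}
A $C^1$ curve $c$ with $\dot c\in\cC$ can be reparametrized so that $\dot c\in D^\circ$. It then becomes a $\hB$-trajectory of duration $\int_c\omega$. Suppose that such a curve joins $\gamma(t)$ to $\gamma(t+\delta)$, and that $\gamma([t,t+\delta])\subset N$. Then Lemma \ref{fibre}(a) and the minimality of $\gamma$ give
\begin{equation}\label{compare}
\int_{\gamma|_{[t,t+\delta]}}\omega\ \le\ \delta\ \le\ \int_c\omega .
\end{equation}

\begin{proposition}\label{second}
If $t\in I(\gamma)$, then $d\omega=0$ at $\gamma(t)$.
\end{proposition}

\begin{proof}
Take a chart centred at $\gamma(t)$. Put $v=\dot\gamma(t)$ and $\Omega=d\omega_0$. By Taylor's formula, $\omega_x=dP_x+\frac12\Omega(x,\cdot)+o(|x|)$ for a polynomial $P$ of degree at most two.

The curves $\gamma_\delta(s)=\gamma(t+\delta s)/\delta$, $0\le s\le1$, are uniformly Lipschitz, and they converge uniformly to $sv$ as $\delta\downarrow0$. Integrating by parts,
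\[
\int_0^1\Omega(\gamma_\delta,\dot\gamma_\delta)
=\int_0^1\Omega(\gamma_\delta-sv,\dot\gamma_\delta)+\Omega(v,\gamma_\delta(1))-\int_0^1\Omega(v,\gamma_\delta)\longrightarrow0 .
\]
Let $\phi\in C^1([0,1],\R^n)$ vanish at $0$ and $1$, and set $c(s)=\delta\bigl(s\gamma_\delta(1)+\varepsilon\phi(s)\bigr)$. This curve joins $\gamma(t)$ to $\gamma(t+\delta)$. Since $\cC$ is an open cone containing $v$, we have $\dot c\in\cC$ when $|\varepsilon|$ and $\delta$ are small.

Subtract the two integrals in \eqref{compare}. The term $dP$ cancels, and the remainder $o(|x|)$ contributes $o(\delta^2)$. Dividing by $\delta^2$ and letting $\delta\downarrow0$, we obtain
\[
0\le\frac12\int_0^1\Omega(sv+\varepsilon\phi,\,v+\varepsilon\dot\phi)
=\varepsilon\int_0^1\Omega(\phi,v)+\frac{\varepsilon^2}2\int_0^1\Omega(\phi,\dot\phi).
\]
Adding the inequalities for $\varepsilon$ and $-\varepsilon$ gives $\int_0^1\Omega(\phi,\dot\phi)\ge0$. For $\phi(s)=(\cos2\pi s-1)a+(\sin2\pi s)b$, this integral equals $2\pi\,\Omega(a,b)$. Since $a,b\in\R^n$ are arbitrary, $\Omega=0$.
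\end{proof}

Call $t\in I(\gamma)$ \emph{repairable} if there are arbitrarily small $\delta>0$ such that an $S$-trajectory of duration at most $\delta$ joins $\gamma(t)$ to $\gamma(t+\delta)$. By minimality of $\gamma$, its duration is then exactly $\delta$.

\begin{lemma}\label{vitali}
If almost every $t\in I(\gamma)$ is repairable, then an $S$-trajectory of duration $L$ joins $\gamma(0)$ to $\gamma(L)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound the norms of the vectors in $\hB$ over a compact neighbourhood of $\gamma([0,L])$. Consider the intervals $[t,t+\delta]$ given by the definition of repairability, with $\delta$ so small that the replacement curves stay in this neighbourhood. By Vitali's covering theorem, countably many disjoint such intervals cover almost all of $I(\gamma)$.

Replace $\gamma$ on each of these intervals, and call the result $\sigma$. Any finite number of the replacements produces a $\Lambda$-Lipschitz curve, so their pointwise limit $\sigma$ is $\Lambda$-Lipschitz. On the chosen intervals, $\dot\sigma\in S$ a.e. On their complement $\sigma=\gamma$, hence $\dot\sigma=\dot\gamma$ a.e.\ there, and \eqref{offI} applies.
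\end{proof}

The replacement curves will be zigzags inside a surface on which $\omega$ is exact.

\begin{lemma}\label{zigzag}
Let $\Psi:[0,\tau]\times[0,\rho]\to N$, $(\sigma,r)\mapsto\Psi(\sigma,r)$, be a $C^1$ map with $\Psi^*\omega=d\sigma$. Suppose that $\partial_\sigma\Psi\in D^\circ$ and $\partial_r\Psi\ne0$ along $r=0$. Then an $S$-trajectory of duration $\tau$ joins $\Psi(0,0)$ to $\Psi(\tau,0)$.
\end{lemma}

\begin{proof}
After decreasing $\rho$, both conditions hold on the whole rectangle. The line $a\mapsto\partial_\sigma\Psi+a\,\partial_r\Psi$ lies in $\{\omega=1\}$. It meets the sphere $R$ for exactly two values $a_-(\sigma,r)<0<a_+(\sigma,r)$. These are continuous functions, being the roots of a quadratic equation with continuous coefficients.

Subdivide $[0,\tau]$ into intervals $[\alpha,\beta]$ with $(\beta-\alpha)\max|a_\pm|<\rho$. By Peano's theorem, there are solutions $r_\pm:[\alpha,\beta]\to[0,\rho]$ of
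\[
r_\pm'=a_\pm(\sigma,r_\pm),\qquad r_+(\alpha)=0,\qquad r_-(\beta)=0 .
\]
The difference $r_+-r_-$ is strictly increasing, negative at $\alpha$ and positive at $\beta$. Hence $\sigma\mapsto\Psi(\sigma,\min\{r_+(\sigma),r_-(\sigma)\})$ joins $\Psi(\alpha,0)$ to $\Psi(\beta,0)$, and its velocity lies in $R\subset S$ except at one time. Concatenate these curves.
\end{proof}

\begin{lemma}\label{closed}
If $t\in I(\gamma)$ and $\gamma(t)\in\inte\Sigma$, then $t$ is repairable.
\end{lemma}

\begin{proof}
Near $\gamma(t)$ the form $\omega$ is closed and nonzero, so there are $C^2$ coordinates $(s,y)$ with $\omega=ds$. Put $\tau=s(\gamma(t+\delta))-s(\gamma(t))$. Then $\tau=\delta+o(\delta)$, and $\tau\le\delta$ by Lemma \ref{fibre}(a). Let $\ell:[0,\tau]\to N$ be the affine chord from $\gamma(t)$ to $\gamma(t+\delta)$. It satisfies $\omega(\dot\ell)=1$, and $\dot\ell\to\dot\gamma(t)$ as $\delta\downarrow0$. So $\dot\ell\in D^\circ$ for small $\delta$. Apply Lemma \ref{zigzag} to $\Psi(\sigma,r)=\ell(\sigma)+re$, where $e$ is a coordinate vector in a $y$-direction.
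\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(b)}]
Let $T(p,q)<\infty$. By (F2) there is a relaxed minimizer $\gamma$ from $p$ to $q$. By Proposition \ref{second}, $\gamma(I(\gamma))\subset\Sigma$. By thinness, $\gamma(t)\in\inte\Sigma$ for almost every $t\in I(\gamma)$. Lemmas \ref{closed} and \ref{vitali} give an $S$-trajectory from $p$ to $q$ of duration $\hT(p,q)=T(p,q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slope}]
Here $W=0$ and $Z=-c\nabla f$. The graph is complete and $|\nabla f|<1$ in the induced metric, so (G) holds. The form $\omega=4c\,df/\eta^2$ is closed, so (E) holds.

It remains to see that $T$ is finite. The set $S_x$ contains $\eta u$ for all unit vectors $u\perp Z_x$. If $Z_x\ne0$, it also contains points on both sides of $Z_x^\perp$. Hence $0\in\inte\hB_x$ for all $x$, and every smooth path becomes a $\hB$-trajectory when traversed slowly enough. By Theorem \ref{A}, $T=\hT<\infty$.
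\end{proof}

\section{Turnpikes and generic data}

\begin{proposition}\label{turnpike}
If there is a turnpike, then \textup{(E)} fails.
\end{proposition}

\begin{proof}
Let $\Gamma,U,f,g$ be as in the definition. Parametrize $\Gamma$ by a $C^1$ curve $c$, defined near $0$, with $df(\dot c)=1$. Then $\dot c\in D^\circ$. Put $p=c(0)$ and $q=c(\tau)$, where $\tau>0$ is so small that every $B$-trajectory from $p$ of duration at most $\tau$ stays in $U$. By Theorem \ref{A}, $T(p,q)=\hT(p,q)\le\tau$.

Suppose that a $B$-trajectory $\sigma$ from $p$ to $q$ has duration $L\le\tau$. Then
\[
\tau=f(q)-f(p)=\int_0^L\frac{\omega(\dot\sigma)}{g(\sigma)}\,dt\le L\le\tau .
\]
Hence $g(\sigma)=1$ everywhere and $\omega(\dot\sigma)=1$ a.e. So $\sigma$ runs in $\Gamma$, and $\dot\sigma$ is a.e.\ the unique tangent vector to $\Gamma$ with $\omega=1$. That vector lies in $D^\circ$, which is disjoint from $B$ by Lemma \ref{fibre}(a). This contradiction shows that $T(p,q)$ is not attained.
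\end{proof}

Write $\zeta=Z^\flat$. Where $\eta>0$ and $\kappa\neq0$, the form $\omega=-\zeta/\kappa$ satisfies $1-\omega(W)=\eta^2/(4\kappa)$. Thus, over $\{\eta>0\}$, the map $\zeta\mapsto\omega$ is a fibre-preserving diffeomorphism from $\{\kappa\ne0\}\subset T^*M$ onto $\{\omega(W)\neq1\}\subset T^*M$, with inverse
\begin{equation}\label{inverse}
\zeta=-\frac{\eta^2}4\,\frac{\omega}{1-\omega(W)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}\textup{(a)}]
If $\Sigma$ is countable, then $I(\gamma)$ is null for every relaxed minimizer $\gamma$, by Proposition \ref{second}. Hence $\gamma$ is an $S$-trajectory, by \eqref{offI}. So it suffices to make the points of $\Sigma$ isolated. We use Thom's transversality theorem \cite[Chapter II, \S4]{GG}, in its form for sections of a vector bundle: the one-forms $\zeta$ whose $1$-jet is transverse to finitely many given submanifolds of the jet bundle form a residual, hence dense, set.

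By \eqref{inverse}, the map $j^1_x\zeta\mapsto d\omega_x\in\Lambda^2T^*M$ is a submersion on the open set $\{\eta>0,\ \kappa\ne0\}$ of the jet bundle. Its zero set $Q_1$ is therefore a submanifold of codimension $n(n-1)/2$. Let $j^1\zeta$ be transverse to $Q_1$. If $n\ge4$, the codimension exceeds $n$, so $d\omega$ has no zeros in $\{\eta>0,\ \kappa\ne0\}$. If $n=3$, the map $v\mapsto\nabla_vd\omega$ is bijective at each such zero, so these zeros are isolated. This proves the first assertion.

Now let $\eta>0$ everywhere. The two-form
\[
\Theta=\kappa\,d\zeta-d\kappa\wedge\zeta
\]
is defined on all of $M$, and $\Theta=-\kappa^2d\omega$ where $\kappa\ne0$. Let $\mathcal O$ be the set of fields $Z$ such that, at every point, either $\Theta\ne0$ or $v\mapsto\nabla_v\Theta$ is injective. This is an open condition on $2$-jets, so $\mathcal O$ is open in the Whitney topology. For $Z\in\mathcal O$ the zeros of $\Theta$ are isolated. It remains to prove that $\mathcal O$ is dense.

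In the bundle of $1$-jets, consider
\[
Q_2=\{\kappa=0,\ d\kappa\wedge\zeta=0\},\qquad Q_3=Q_2\cap\{d\zeta|_{\ker\zeta}=0\}.
\]
Where $\kappa=0$ we have $\zeta(W)=\eta^2/4\neq0$. Thus $\kappa=0$ is a regular equation on $0$-jets, and $W\notin\ker\zeta$. Use $A(v,w)=(\nabla_v\zeta)(w)$ as the remaining jet coordinate. Then $d\kappa+A(\cdot,W)$ does not depend on $A$, and $d\zeta(v,w)=A(v,w)-A(w,v)$. So $d\kappa$ and $d\zeta|_{\ker\zeta}$ are affine in $A$ and can be prescribed independently. It follows that $Q_2$ is a submanifold of codimension $n$, regularly defined by $\kappa=0$ and the $n-1$ equations $(d\kappa\wedge\zeta)(\cdot,W)=0$. Likewise, $Q_3$ is a submanifold of codimension $n+(n-1)(n-2)/2>n$.

Let $j^1\zeta$ be transverse to $Q_1$, $Q_2$ and $Q_3$. In particular it misses $Q_3$. We claim that $Z\in\mathcal O$. Zeros of $\Theta$ with $\kappa\neq0$ were treated above. At a zero with $\kappa=0$, the jet lies in $Q_2$, and
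\[
\nabla_v\Theta=d\kappa(v)\,d\zeta-\nabla_v(d\kappa\wedge\zeta).
\]
Both $\zeta$ and $d\kappa$ vanish on $\ker\zeta$ at this point, so the last term restricts to zero on $\ker\zeta$. The form $d\zeta$ does not. Hence $\nabla_v\Theta=0$ implies first $d\kappa(v)=0$, and then $\nabla_v(d\kappa\wedge\zeta)=0$. This says that the differential of $j^1\zeta$ maps $v$ into the tangent space of $Q_2$. Since $Q_2$ has codimension $n$, transversality forces $v=0$. Thus $Z\in\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(b)}]
For the field $Z_0$, choose $x_0\in N$ and $v\in D_{x_0}^\circ$. Take coordinates $(s,y)$ centred at $x_0$ such that $ds=\omega$ and $\partial_s=v$ at $x_0$. By \eqref{inverse}, the form $(1+|y|^2)\,ds$ corresponds near $x_0$ to a smooth field $Z_1$ with $Z_1(x_0)=Z_0(x_0)$.

Put $Z=Z_0+\chi(Z_1-Z_0)$, where $0\le\chi\le1$ is a cut-off function equal to $1$ near $x_0$. If the support of $\chi$ is small, then $Z$ is $C^0$-close to $Z_0$. For the field $Z$, a short arc of the $s$-axis is a turnpike. Apply Proposition \ref{turnpike}.
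\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(c)}]
Choose $x_0$ with $\eta(x_0)>0$, and a compactly supported $Z_0$ with $2|Z_0|>\eta$ and $\ip{Z_0}W\le0$ at $x_0$. Then $x_0\in N$. Let $Z$ and $(s,y)$ be as in the proof of (b). We show that every smooth field that is sufficiently $C^2$-close to $Z$ near $x_0$ has a turnpike. From now on, $\omega$ and $D^\circ$ refer to such a field.

Write $d\omega=k\,dy\wedge ds$. The function $k$ is $C^1$-close to $2y$, so it has a zero $x_1$ close to $x_0$. At $x_1$ there is a vector $v\in\ker dk$ close to $\partial_s$ with $\omega(v)=1$, and hence $v\in D^\circ$. There is also a vector $e\in\ker\omega$ close to $\partial_y$. In particular, $dk(e)>0$ and $(dy\wedge ds)(e,v)>0$.

Since $n=2$, there are smooth coordinates $(a,b)$ centred at $x_1$ such that $\omega=G\,da$ with $G>0$, and such that $\partial_a=v$ and $\partial_b=e$ at $x_1$. Then
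\[
\partial_bG=d\omega(\partial_b,\partial_a)=k\,(dy\wedge ds)(\partial_b,\partial_a).
\]
So at $x_1$ we have $\partial_bG=\partial_a\partial_bG=0$ and $\partial_b^2G>0$. By the implicit function theorem, in a small rectangle each function $G(a,\cdot)$ has a unique minimum point $b=\beta(a)$, where $\beta$ is smooth and $\beta(0)=\beta'(0)=0$. A short arc of the graph of $\beta$ is a turnpike, with $df=G(a,\beta(a))\,da$ and $g=G(a,b)/G(a,\beta(a))$.
\end{proof}

\section{Analytic data: proof of Theorem \ref{D}}

We use the following facts from subanalytic geometry. Submanifolds are embedded, and subanalytic means globally subanalytic.

\smallskip
\noindent\textbf{(S1)} \emph{An analytic set is a countable union of analytic submanifolds. For the zero set of a nonzero analytic function on a connected manifold, these have positive codimension} \cite{BM}.

\smallskip
\noindent\textbf{(S2)} \emph{A subanalytic family of nonempty sets has a subanalytic selection} \cite{DM}.

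\smallskip
\noindent\textbf{(S3)} \emph{Let $Q\subset\R^d$ be an open cube and let $\theta:Q\times(0,\rho)\to\R^m$ be bounded and subanalytic. There is a countable union $Q'\subset Q$ of analytic submanifolds of dimension less than $d$ with the following property. For each $\xi_0\in Q\setminus Q'$ there is an integer $k\ge1$ such that $(\xi,\varrho)\mapsto\theta(\xi,\varrho^k)$ extends analytically from $\varrho>0$ to a neighbourhood of $(\xi_0,0)$.} This is Paw\l ucki's Puiseux theorem with parameters \cite{Paw}, applied after an analytic cell decomposition \cite{DM} adapted to $\theta$.

\smallskip
One implication of Theorem \ref{D} is Proposition \ref{turnpike}. For the other, assume that there is no turnpike, and let $\gamma$ be a relaxed minimizer. By (F2) and Lemma \ref{vitali}, it is enough to show that almost every $t\in I(\gamma)$ is repairable. By Proposition \ref{second} and (S1), this follows from the next claim.

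\smallskip
\noindent\textbf{Claim.} \emph{If $P\subset\Sigma$ is an analytic submanifold, then almost every $t\in I(\gamma)\cap\gamma^{-1}(P)$ is repairable.}

\smallskip
We argue by induction on $d=\dim P$. If $d=0$, the set of times in question is null. If $d=n$, use Lemma \ref{closed}. Let $0<d<n$.

\subsection*{Step 1: coordinates}
All but countably many $t\in I(\gamma)\cap\gamma^{-1}(P)$ satisfy
\begin{equation}\label{return}
\gamma(t+\delta)\in P\quad\text{for a sequence }\delta\downarrow0 .
\end{equation}
At such a time, $\dot\gamma(t)$ is tangent to $P$ and $\omega(\dot\gamma(t))=1$. We may therefore discard the points of $P$ where $\omega$ vanishes on $TP$. By second countability, we may also work in a small neighbourhood of one point of $P$.

We have $\omega\wedge d\omega=\kappa^{-2}Z^\flat\wedge dZ^\flat=0$. By Frobenius' theorem, $\omega=g\,ds$ locally, with $s$ and $g>0$ analytic. Since $ds\ne0$ on $TP$, we can complete $s$ to analytic coordinates
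\[
(\xi,w)=(s,z,w)\in\R\times\R^{d-1}\times\R^{n-d},\qquad P=\{w=0\}.
\]
At points of $P$ we have $dg\wedge ds=d\omega=0$, so $g|_P$ depends only on $s$. After reparametrizing $s$, we may assume that $g=1$ on $P$. We may also assume that the chart contains $\overline Q\times\{|w|\le\rho\}$, where $Q$ is an open cube, and that $P=Q\times\{0\}$.

\subsection*{Step 2: the behaviour of $g$ transverse to $P$}
For $\xi\in Q$ and $0\le r<\rho$, put
\[
m(\xi,r)=\min_{|w|=r}g(\xi,w)-1 .
\]
By (S2), there is a subanalytic map $\theta$ on $Q\times(0,\rho)$ with $|\theta|=1$ and $g(\xi,r\theta(\xi,r))=1+m(\xi,r)$. Apply (S3) to $\theta$. Near $(\xi_0,0)$, for $\xi_0\notin Q'$, we then have $\theta(\xi,r)=\vartheta(\xi,r^{1/k})$ with $\vartheta(\xi,\varrho)$ analytic. The map
\[
H(\xi,r)=\bigl(\xi,\ r\,\vartheta(\xi,r^{1/k})\bigr)
\]
is $C^1$ up to $r=0$, because the partial derivatives of its second component are $r\,\partial_\xi\vartheta$ and $\vartheta+k^{-1}r^{1/k}\partial_\varrho\vartheta$. Moreover,
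\begin{equation}\label{H}
H(\xi,0)=(\xi,0),\qquad \partial_rH(\xi,0)\ne0,\qquad H^*\omega=(1+m)\,ds .
\end{equation}

The function $m(\xi,\varrho^k)$ extends analytically near $(\xi_0,0)$ and vanishes for $\varrho=0$. On a small product neighbourhood, it is either identically zero, or of the form $\varrho^ja(\xi,\varrho)$ with $j\geq1$, $a$ analytic and $a(\cdot,0)\not\equiv0$. Cover $(Q\setminus Q')\times\{0\}$ by countably many such neighbourhoods, and add the zero sets of the functions $a(\cdot,0)$ to $Q'$. By (S1) and the induction hypothesis, almost every $t\in I(\gamma)$ with $\gamma(t)\in Q'\times\{0\}$ is repairable.

It remains to consider $t\in I(\gamma)$ satisfying \eqref{return}, with $\gamma(t)=(\xi_0,0)$ and $\xi_0\notin Q'$. One of the following holds for all $\xi$ near $\xi_0$ and all small $r>0$:
\begin{enumerate}
\item[(i)] $m(\xi,r)=0$;
\item[(ii)] $m(\xi,r)>0$;
\item[(iii)] $-Cr^\mu\le m(\xi,r)\le-C^{-1}r^\mu$, for some constants $C,\mu>0$.
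\end{enumerate}

\subsection*{Step 3: the three cases}
Take $\delta$ as in \eqref{return}, and put
\[
\tau=s(\gamma(t+\delta))-s(\gamma(t))=\delta+o(\delta).
\]
Let $\ell:[0,\tau]\to Q$ be the affine chord such that $(\ell,0)$ joins $\gamma(t)$ to $\gamma(t+\delta)$. Its velocity $(\dot\ell,0)$ has $\omega=ds=1$ and tends to $\dot\gamma(t)$, so it lies in $D^\circ$ for small $\delta$. Since $\omega(\dot\gamma)\le1$ a.e., we also have
\begin{equation}\label{tau}
\tau\le\int_t^{t+\delta}\frac{dt'}{g(\gamma(t'))}.
\end{equation}
In cases (i) and (ii), $g\ge1$ near $\gamma(t)$, and therefore $\tau\le\delta$.

\emph{Case \textup{(i)}.} By \eqref{H}, Lemma \ref{zigzag} applies to $\Psi(\sigma,r)=H(\ell(\sigma),r)$. So $t$ is repairable.

\emph{Case \textup{(ii)}.} If $d=1$, a short arc of $P$ around $\gamma(t)$ is a turnpike, with $f=s$. This is excluded, so $d\ge2$. Let $e$ be a coordinate vector in a $z$-direction. Since $g=1$ on $P$, Lemma \ref{zigzag} applies to $\Psi(\sigma,r)=(\ell(\sigma)+re,0)$. So $t$ is repairable.

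\emph{Case \textup{(iii)}.} We show that this case cannot occur. As $\dot\gamma(t)$ is tangent to $P$, the $w$-component of $\gamma$ is $o(\delta)$ uniformly on $[t,t+\delta]$. Hence $g(\gamma)\ge1-o(\delta^\mu)$ there, and \eqref{tau} gives $\tau\le\delta+o(\delta^{\mu+1})$. Consider the $C^1$ curve
\[
c(\sigma)=H\bigl(\ell(\sigma),\ \varepsilon\tau\sin(\pi\sigma/\tau)\bigr),\qquad0\le\sigma\le\tau,
\]
which joins $\gamma(t)$ to $\gamma(t+\delta)$. Its velocity is $\dot\gamma(t)+O(\varepsilon)+o(1)$, uniformly in $\sigma$, as $\delta\downarrow0$. Fix $\varepsilon>0$ so small that $\dot c\in\cC$ for all small $\delta$. By \eqref{H} and (iii), there is $c_0>0$, independent of $\delta$, such that
\[
\int_c\omega\le\tau-c_0\tau^{\mu+1}\le\delta-c_0\delta^{\mu+1}+o(\delta^{\mu+1}).
\]
For small $\delta$ the right side is less than $\delta$, contradicting \eqref{compare}.

This proves the Claim, and with it Theorem \ref{D}.\qed

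\end{document}
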